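\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\numberwithin{equation}{section}

\newcommand{\so}{{\scriptscriptstyle\mathrm{I}}}
\newcommand{\st}{{\scriptscriptstyle\mathrm{II}}}
\newcommand{\bt}{\bar t}
\newcommand{\bs}{\bar s}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\tB}{\widetilde{\mathbb{B}}}
\newcommand{\tC}{\widetilde{\mathbb{C}}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\title{${\rm GL}(N)$-Based Composite Models.\\
A Short Derivation of the Form Factors of Local Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider integrable models with ${\rm GL}(N)$-invariant $R$-matrix whose monodromy matrix is factored
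into two partial ones. For $N=3$, Pakuliak, Ragoucy and Slavnov expressed the form factors of the partial
zero modes through the universal form factors. We give a short proof of their result by exchanging the two
factors. The exchange only rescales an on-shell Bethe vector, and it changes the monodromy matrix by the
commutator of the partial zero mode with the transfer matrix. No formula for scalar products is needed.
The proof is the same for all $N$, so it also establishes the formulas conjectured for $N>3$.
\end{abstract}

\section{Introduction}

A standard way to study correlation functions by the algebraic Bethe ansatz is to expand them over form
factors of local operators. For spin chains built from the $R$-matrix, these form factors are accessible
through the explicit solution of the quantum inverse problem \cite{KitMT99,MaiT00}. When no such solution is
available, one can use the composite model of Izergin and Korepin \cite{IzeK84}. Pakuliak, Ragoucy and
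Slavnov \cite{PRS} applied it to ${\rm GL}(3)$-invariant models. We first recall the setting, with $3$ replaced
by an arbitrary $N\ge2$.

A monodromy matrix is an $N\times N$ matrix $T(u)$ of operators in a space $\mathcal H$ that satisfies
\begin{gather}\label{RTT}
R_{12}(u,v)T_1(u)T_2(v)=T_2(v)T_1(u)R_{12}(u,v),\\
R(u,v)=\mathbf I+g(u,v)\mathbf P,\qquad g(u,v)=\frac{c}{u-v},\nonumber
\end{gather}
where $\mathbf P$ permutes the two auxiliary spaces and $c$ is a constant. In a composite model
\begin{gather}\label{TTT}
T(u)=T^{(2)}(u)T^{(1)}(u),\qquad T^{(l)}(u)=\mathbf 1+\frac cu\,T^{(l)}[0]+o\big(u^{-1}\big),\quad u\to\infty,
\end{gather}
where the partial monodromy matrices $T^{(l)}$ satisfy \eqref{RTT} and act in the two factors of
$\mathcal H=\mathcal H^{(1)}\otimes\mathcal H^{(2)}$. On a lattice, $T^{(1)}(u)=L_m(u)\cdots L_1(u)$ is the product
of the first $m$ local $L$-operators, and the partial zero mode is $T^{(1)}[0]=L_1[0]+\dots+L_m[0]$.
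Its form factors therefore determine those of the local operators $(L_m[0])_{ij}$.

The main result of \cite{PRS} (Theorems~4.1 and~4.2 there) gives all form factors of $T^{(1)}_{ij}[0]$ for $N=3$.
The proof expands the Bethe vectors over partial Bethe vectors by the coproduct formula and applies
Reshetikhin's formula \cite{Res86} to both partial scalar products. This produces a sum over partitions of each
set of Bethe parameters into four subsets, which is evaluated by an identity coming from the determinant
representation of \cite{BelPRS12b}. The entries with $i\ne j$ are then reached by sending Bethe parameters to
infinity. The same route was followed for $\mathfrak{gl}(2|1)$ in \cite{FukS17}; see also the review
\cite{PakRS18}. The case $N>3$ is Conjecture~4.3 of \cite{PRS}, and we are not aware of an earlier proof of it.

In this paper we compare $T(u)$ with the exchanged product
\begin{gather}\label{Ttilde}
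\tT(u)=T^{(1)}(u)T^{(2)}(u).
\end{gather}
The commutator of $T^{(1)}_{ij}[0]$ with the transfer matrix is $T_{ij}-\tT_{ij}$, so we only need the form factors
of $\tT_{ij}$. The Bethe equations say that the coproduct expansions of the Bethe vectors of $T$ and of $\tT$ are
proportional term by term. Hence the form factors of $\tT_{ij}$ are multiples of those of $T_{ij}$, and the result
follows for all $i$, $j$ and $N$ at once. No sum over partitions has to be evaluated. Of the tools just listed we
keep only the coproduct formula. It is a classical result \cite{TarV93}, quoted without proof in \cite{PRS};
for completeness we derive it as well.

Sections~\ref{S-GM} and~\ref{S-CM} recall the generalized and the composite model. The results are stated in
Section~\ref{S-MR} and proved in Section~\ref{S-FF}. Appendix~\ref{A-CF} contains the explicit definition of the
Bethe vectors and the derivation of the coproduct formula.

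\section{Generalized model}\label{S-GM}

\subsection{Notation}

We put $f(u,v)=1+g(u,v)$. A collection of Bethe parameters $\bt=\{\bt^1,\dots,\bt^{N-1}\}$ consists of $N-1$ sets
of cardinalities $a_k=\#\bt^k$. By convention $\bt^0=\bt^N=\varnothing$. As in \cite{PRS}, a scalar function with a
set in place of an argument stands for the product over this set, and an empty product equals~$1$. A partition
$\bt\Rightarrow\{\bt_\so,\bt_\st\}$ splits each $\bt^k$ into two disjoint subsets $\bt^k_\so$ and $\bt^k_\st$.
Products over $k$ run from $1$ to $N-1$.

\subsection{Bethe vectors}\label{SS-BV}

In components, \eqref{RTT} reads
\begin{gather}\label{comm}
[T_{ij}(u),T_{kl}(v)]=g(u,v)\big(T_{kj}(v)T_{il}(u)-T_{kj}(u)T_{il}(v)\big).
\end{gather}
The model has a pseudovacuum $|0\rangle$ and a dual pseudovacuum $\langle0|$ with $\langle0|0\rangle=1$ and
\begin{gather}\label{vac}
T_{ij}(u)|0\rangle=\delta_{ij}\lambda_i(u)|0\rangle,\qquad
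\langle0|T_{ji}(u)=\delta_{ij}\lambda_i(u)\langle0|,\qquad i\ge j.
\end{gather}

The Bethe vector $\BB(\bt)$ is given by the trace formula \eqref{trace}. It is a linear combination of
monomials in the operators $T_{ij}(x)$, $x\in\bt$, applied to $|0\rangle$. The coefficients are rational functions
of $\bt$ that do not depend on the model. In each monomial the value $i$ occurs $a_i$ times as a first index and
$a_{i-1}$ times as a second index. The dual Bethe vector $\CC(\bt)$ is obtained by applying the antimorphism
$\psi\colon T_{ij}(u)\mapsto T_{ji}(u)$ of the algebra \eqref{comm} to these monomials and letting them act on
$\langle0|$.

\subsection{On-shell Bethe vectors}

The Bethe equations with twist $\bar\kappa=\{\kappa_1,\dots,\kappa_N\}$ are
\begin{gather}\label{BE}
\frac{\kappa_k\,\lambda_k(x)}{\kappa_{k+1}\,\lambda_{k+1}(x)}
=\frac{f(x,\bt^k\setminus x)}{f(\bt^k\setminus x,x)}\,\frac{f(\bt^{k+1},x)}{f(x,\bt^{k-1})},
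\qquad x\in\bt^k,\quad k=1,\dots,N-1.
\end{gather}
As usual, a solution is understood to be a point where all factors in \eqref{BE} are finite and non-zero, and
near which the monodromy matrices and Bethe vectors (total and partial) are analytic.
We write $\bar\kappa=1$ if all $\kappa_i=1$. If $\bt$ solves \eqref{BE} with $\bar\kappa=1$, then $\BB(\bt)$ and
$\CC(\bt)$ are called on-shell. They are eigenvectors of the transfer matrix \cite{KulR83,MukTV06}:
\begin{gather}\label{eigen}
\tr T(z)\,\BB(\bt)=\tau(z|\bt)\BB(\bt),\qquad \CC(\bt)\tr T(z)=\tau(z|\bt)\CC(\bt),
\end{gather}
where $\tau(z|\bt)=\sum_{i=1}^N\lambda_i(z)f(z,\bt^{i-1})f(\bt^i,z)$. We write $\|\BB(\bt)\|^2=\CC(\bt)\BB(\bt)$.

\subsection{Scalar products}

All we need to know about scalar products is the familiar fact underlying the generalized model \cite{Kor82}.

\begin{lem}\label{L-vev}
Two monodromy matrices with the same functions $\lambda_1,\dots,\lambda_N$ have the same scalar products
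$\CC(\bs)\BB(\bt)$ and the same matrix elements $\CC(\bs)T_{ij}(z)\BB(\bt)$.
\end{lem}

\begin{proof}
We show by induction on $n$ that $\langle0|T_{i_1j_1}(w_1)\cdots T_{i_nj_n}(w_n)|0\rangle$ is the same for both
matrices. By continuity it suffices to take $w_1,\dots,w_n$ distinct. Let $p$ be the largest index in the monomial.
Relation \eqref{comm} rewrites $T_{pj}(u)T_{kl}(v)$ as a sum of products whose right factor has first index $p$.
So if $p$ occurs as a first index, we can move it to the right end, where
$T_{pl}(w)|0\rangle=\delta_{pl}\lambda_p(w)|0\rangle$. Likewise, \eqref{comm} rewrites $T_{kl}(v)T_{ip}(u)$ as a sum of
products whose left factor has second index $p$. So if $p$ occurs as a second index, we can move it to the left end,
where $\langle0|T_{kp}(w)=\delta_{kp}\lambda_p(w)\langle0|$. In both cases $n$ decreases by one.
\end{proof}

\subsection{Universal form factors}

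For on-shell vectors $\CC(\bs)$ and $\BB(\bt)$ with different eigenvalues, the universal form factor
\cite{PakRS15a} is
\begin{gather}\label{UFF}
\mathfrak F^{(i,j)}(\bs;\bt)=\frac{\CC(\bs)T_{ij}(z)\BB(\bt)}{\tau(z|\bs)-\tau(z|\bt)}.
\end{gather}
This ratio is independent of $z$, because \eqref{comm} implies $[\tr T(z),T_{ij}(w)]=[\tr T(w),T_{ij}(z)]$.

\section{Composite model}\label{S-CM}

Each partial monodromy matrix $T^{(l)}$ has its own pseudovacua, vacuum eigenvalues
$\lambda^{(l)}_i(u)=1+\frac cu\lambda^{(l)}_i[0]+o(u^{-1})$, and Bethe vectors $\BB^{(l)}$, $\CC^{(l)}$. We put
\begin{gather}\label{alpha}
\alpha_k(u)=\frac{\lambda^{(1)}_k(u)}{\lambda^{(1)}_{k+1}(u)},\qquad \alpha(\bt)=\prod_k\alpha_k(\bt^k).
\end{gather}
Both $T$ and $\tT$ satisfy \eqref{RTT}. Both satisfy \eqref{vac} with
$|0\rangle=|0\rangle^{(1)}\otimes|0\rangle^{(2)}$, $\langle0|=\langle0|^{(1)}\otimes\langle0|^{(2)}$ and
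$\lambda_i=\lambda_i^{(1)}\lambda_i^{(2)}$. Denote the Bethe vectors of $\tT$ by $\tB$ and $\tC$.
By Lemma~\ref{L-vev}, for arbitrary $\bs$ and $\bt$,
\begin{gather}\label{same}
\tC(\bs)\tB(\bt)=\CC(\bs)\BB(\bt),\qquad \tC(\bs)\tT_{ij}(z)\tB(\bt)=\CC(\bs)T_{ij}(z)\BB(\bt).
\end{gather}

\subsection{Total and partial Bethe vectors}

To a partition $\bt\Rightarrow\{\bt_\so,\bt_\st\}$ we assign two weights:
\begin{gather}\label{W}
\begin{aligned}
W&=\prod_k\lambda^{(2)}_k(\bt^k_\so)\,\lambda^{(1)}_{k+1}(\bt^k_\st)\,
\frac{f(\bt^k_\st,\bt^k_\so)}{f(\bt^{k+1}_\st,\bt^k_\so)},\\
\tW&=\prod_k\lambda^{(1)}_k(\bt^k_\st)\,\lambda^{(2)}_{k+1}(\bt^k_\so)\,
\frac{f(\bt^k_\so,\bt^k_\st)}{f(\bt^{k+1}_\so,\bt^k_\st)}.
\end{aligned}
\end{gather}
For arbitrary $\bt$, with the sums taken over all partitions,
\begin{alignat}{2}
\BB(\bt)&=\sum W\,\BB^{(1)}(\bt_\so)\BB^{(2)}(\bt_\st),&\qquad
\tB(\bt)&=\sum \tW\,\BB^{(1)}(\bt_\so)\BB^{(2)}(\bt_\st),\label{copB}\\
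\CC(\bt)&=\sum \tW\,\CC^{(1)}(\bt_\so)\CC^{(2)}(\bt_\st),&\qquad
\tC(\bt)&=\sum W\,\CC^{(1)}(\bt_\so)\CC^{(2)}(\bt_\st).\label{copC}
\end{alignat}
The first equality is the coproduct formula \cite{TarV93,TarV13} (see also \cite{PakRS15b} for $N=3$, and
Appendix~\ref{A-CF}). The second is the same formula with the two factors exchanged. To get \eqref{copC}, apply
\eqref{copB} to the transposed monodromy matrices acting in the dual spaces. Their Bethe vectors are by definition
the dual ones, and transposition reverses the order of the factors in \eqref{TTT} and \eqref{Ttilde}.

\subsection{The action of partial zero modes}

The leading order of \eqref{comm} for $T^{(1)}$ as $u\to\infty$ is
\begin{gather}\label{zm}
\big[T^{(1)}_{ij}[0],T^{(1)}_{kl}(z)\big]=\delta_{il}T^{(1)}_{kj}(z)-\delta_{jk}T^{(1)}_{il}(z).
\end{gather}
Taking $j=i$ and counting indices as in Section~\ref{SS-BV}, we find
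\begin{gather}\label{weight}
\CC^{(1)}(\bt_\so)\,T^{(1)}_{ii}[0]=\big(\lambda^{(1)}_i[0]+n_{i-1}-n_i\big)\CC^{(1)}(\bt_\so),
\qquad n_k=\#\bt^k_\so.
\end{gather}

\section{Main results}\label{S-MR}

\begin{thm}\label{T-diff}
Let $\CC(\bs)$ and $\BB(\bt)$ be on-shell Bethe vectors of $T(u)$ with different eigenvalues. Then for all
$i,j=1,\dots,N$
\begin{gather}\label{res1}
\CC(\bs)\,T^{(1)}_{ij}[0]\,\BB(\bt)=\left(\frac{\alpha(\bs)}{\alpha(\bt)}-1\right)\mathfrak F^{(i,j)}(\bs;\bt).
\end{gather}
\end{thm}

\begin{thm}\label{T-same}
Let $\BB(\bt)$ be an on-shell Bethe vector of $T(u)$, and let $\bt(\bar\kappa)$ be a differentiable family of
solutions of \eqref{BE} with $\bt(1)=\bt$. Then for all $i=1,\dots,N$
\begin{gather}\label{res2}
\CC(\bt)\,T^{(1)}_{ii}[0]\,\BB(\bt)=\left(\lambda^{(1)}_i[0]
+\frac{d}{d\kappa_i}\log\alpha\big(\bt(\bar\kappa)\big)\Big|_{\bar\kappa=1}\right)\|\BB(\bt)\|^2.
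\end{gather}
\end{thm}

For $N=3$, write $\bt=\{\bar u,\bar v\}$ and normalize $\lambda_2^{(l)}=1$. In the notation of \cite{PRS} we then have
$\lambda^{(1)}_1=\ell_1$ and $\lambda^{(1)}_3=\ell_3$, so that
\begin{gather*}
\alpha(\bt)=\frac{\ell_1(\bar u)}{\ell_3(\bar v)},\qquad
\lambda^{(1)}_i[0]=\delta_{i,1}\ell_1[0]+\delta_{i,3}\ell_3[0].
\end{gather*}
Thus \eqref{res1} and \eqref{res2} become Theorems~4.1 and~4.2 of \cite{PRS}. For general $N$ they are the two
formulas of Conjecture~4.3 there. The collections $\bs$ and $\bt$ in \eqref{res1} may have common elements.
As in \cite{PRS}, the form factors of $(L_m[0])_{ij}$ follow by subtracting the results for $m$ and $m-1$ sites.

\section{Form factors of the partial zero modes}\label{S-FF}

Following \cite{IzeK84,PRS}, we introduce the operator
\begin{gather*}
Q=\sum_{i=1}^N\beta_i\big(T^{(1)}_{ii}[0]-\lambda^{(1)}_i[0]\big),\qquad \kappa_i=e^{\beta_i}.
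\end{gather*}
By \eqref{copC} and \eqref{weight}, $\CC(\bt)$ is a finite sum of eigenvectors of $Q$, so $\CC(\bt)e^Q$ is well
defined.

\begin{lem}\label{L-exch}
If $\bt$ satisfies the Bethe equations with twist $\bar\kappa$, then
\begin{gather}\label{exch-tw}
\CC(\bt)\,e^{Q}=\alpha(\bt)\,\tC(\bt).
\end{gather}
If it satisfies them with $\bar\kappa=1$, then
\begin{gather}\label{exch}
\CC(\bt)=\alpha(\bt)\,\tC(\bt),\qquad \BB(\bt)=\alpha(\bt)^{-1}\,\tB(\bt).
\end{gather}
\end{lem}

This lemma is a counterpart, in the generalized model, of the theorem of Tarasov and Varchenko that on-shell Bethe
vectors are eigenvectors of the quantized Knizhnik--Zamolodchikov operators \cite[Theorem~5.2.7]{TarV93}.
We first deduce the two theorems from it.

\begin{proof}[Proof of Theorem~\ref{T-diff}]
We have $\tr T(z)=\sum_{k,l}T^{(2)}_{lk}(z)T^{(1)}_{kl}(z)$, and the entries of $T^{(1)}$ commute with those of
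$T^{(2)}$. Hence \eqref{zm} gives
\begin{gather}\label{cont}
\big[T^{(1)}_{ij}[0],\tr T(z)\big]
=\sum_kT^{(2)}_{ik}(z)T^{(1)}_{kj}(z)-\sum_lT^{(1)}_{il}(z)T^{(2)}_{lj}(z)=T_{ij}(z)-\tT_{ij}(z).
\end{gather}
By \eqref{exch} and \eqref{same},
\begin{gather*}
\CC(\bs)\tT_{ij}(z)\BB(\bt)=\frac{\alpha(\bs)}{\alpha(\bt)}\,\tC(\bs)\tT_{ij}(z)\tB(\bt)
=\frac{\alpha(\bs)}{\alpha(\bt)}\,\CC(\bs)T_{ij}(z)\BB(\bt).
\end{gather*}
Placing \eqref{cont} between $\CC(\bs)$ and $\BB(\bt)$ and using \eqref{eigen}, we therefore obtain
\begin{gather*}
\big(\tau(z|\bt)-\tau(z|\bs)\big)\,\CC(\bs)T^{(1)}_{ij}[0]\BB(\bt)
=\left(1-\frac{\alpha(\bs)}{\alpha(\bt)}\right)\CC(\bs)T_{ij}(z)\BB(\bt).
\end{gather*}
By the definition \eqref{UFF}, this is \eqref{res1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-same}]
Put $\bs=\bt(\bar\kappa)$. By Lemma~\ref{L-exch} and \eqref{same},
\begin{gather}\label{gen}
\CC(\bs)\,e^Q\,\BB(\bt)=\frac{\alpha(\bs)}{\alpha(\bt)}\,\tC(\bs)\tB(\bt)
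=\frac{\alpha(\bs)}{\alpha(\bt)}\,\CC(\bs)\BB(\bt).
\end{gather}
Differentiate the two ends with respect to $\kappa_i$ at $\bar\kappa=1$, where $Q=0$ and $\bs=\bt$. The terms with
the derivative of $\CC(\bs)$ are equal and cancel. What remains is
\begin{gather*}
\CC(\bt)\big(T^{(1)}_{ii}[0]-\lambda^{(1)}_i[0]\big)\BB(\bt)
=\frac{d}{d\kappa_i}\log\alpha(\bs)\Big|_{\bar\kappa=1}\,\CC(\bt)\BB(\bt),
\end{gather*}
which is \eqref{res2}.
\end{proof}

For $N=3$, identity \eqref{gen} is Lemma~5.1 of \cite{PRS}, where the long summation over partitions takes place;
its ${\rm GL}(2)$ version is due to \cite{KitKMST07}. The final differentiation is taken from \cite{PRS}.
Identity \eqref{cont} is a lattice continuity equation, of the kind used to define current operators
(see, e.g., \cite{Poz20}).

\subsection{Proof of Lemma~\ref{L-exch}}

Fix a partition $\bt\Rightarrow\{\bt_\so,\bt_\st\}$, let $n_k=\#\bt^k_\so$, and multiply the equations \eqref{BE}
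over all $x\in\bt_\so$. The functions $f$ with both arguments in $\bt_\so$ cancel, and we get
\begin{gather*}
\prod_k\left(\frac{\kappa_k}{\kappa_{k+1}}\right)^{n_k}\frac{\lambda_k(\bt^k_\so)}{\lambda_{k+1}(\bt^k_\so)}
=\prod_k\frac{f(\bt^k_\so,\bt^k_\st)\,f(\bt^{k+1}_\st,\bt^k_\so)}{f(\bt^k_\st,\bt^k_\so)\,f(\bt^{k+1}_\so,\bt^k_\st)}.
\end{gather*}
The right-hand side is exactly the product of the functions $f$ in $\tW/W$, see \eqref{W}. Since
$\lambda_k=\lambda^{(1)}_k\lambda^{(2)}_k$, it follows that
\begin{gather}\label{ratio}
\frac{\tW}{W}=\prod_k\left(\frac{\kappa_k}{\kappa_{k+1}}\right)^{n_k}\alpha_k(\bt^k_\so)\,\alpha_k(\bt^k_\st)
=\alpha(\bt)\prod_k\left(\frac{\kappa_k}{\kappa_{k+1}}\right)^{n_k}.
\end{gather}
For $\bar\kappa=1$ this says that $\tW=\alpha(\bt)W$ for every partition, so \eqref{copB} and \eqref{copC}
give \eqref{exch}. For general $\bar\kappa$, equation \eqref{weight} shows that $e^Q$ multiplies $\CC^{(1)}(\bt_\so)$
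by $\prod_k(\kappa_{k+1}/\kappa_k)^{n_k}$. This cancels the last factor in \eqref{ratio}, and \eqref{copC}
gives \eqref{exch-tw}.\qed

\section{Conclusion}

We have obtained the form factors of the partial zero modes in ${\rm GL}(N)$-invariant composite models by
exchanging the partial monodromy matrices. The proof also explains the shape of \eqref{res1}. On a closed chain,
$T$ and $\tT$ are the monodromy matrices based at the two ends of the segment $1,\dots,m$. The two terms in
\eqref{res1} come from these two ends, and $\alpha(\bt)$ is the factor acquired by an on-shell vector when the base
point moves from one end to the other. For $N=3$ the universal form factors have the determinant representations
referred to in \cite{PRS}. Their evaluation for $N>3$ is a separate problem, which we have not addressed.

\appendix

\section{Trace formula and coproduct formula}\label{A-CF}

Here we derive the first equality in \eqref{copB} from the definition of the Bethe vectors. The statement is due to
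Tarasov and Varchenko \cite{TarV93}. The bases $\xi_J$, $\eta_I$ used below are a version of the $F$-basis of
\cite{AlbBFR00,MaiS96}, taken in the auxiliary spaces. By continuity we may assume that $\bt$ is generic.

Attach an $N$-dimensional auxiliary space $V_x$ to each parameter $x\in\bt$. For an ordering $\sigma$ of the
parameters, let $T_\sigma$ be the product of the matrices $T_x(x)$ in this order. By \eqref{RTT}, an interchange
$xy\to yx$ of two neighbors conjugates $T_\sigma$ by $\sR_{xy}=R_{xy}(x,y)/f(x,y)$. Composing interchanges, we get
for any two orderings a numerical matrix $\sR_{\rho,\sigma}$ with $\sR_{\rho,\sigma}T_\sigma=T_\rho\sR_{\rho,\sigma}$.
It does not depend on the chain of interchanges, by the Yang--Baxter equation and $\sR_{xy}\sR_{yx}=\mathbf I$.

A coloring is a map $I\colon\bt\to\{1,\dots,N\}$. It labels a basis vector $e_I=\bigotimes_xe_{I(x)}$ of
$\bigotimes_xV_x$ and the dual basis vector $e_I^*$. Let $I{\uparrow}$ be an ordering along which $I$ does not decrease,
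and $J{\downarrow}$ one along which $J$ does not increase. Define
\begin{gather*}
\eta_I=e_I^*\,\sR_{I\uparrow,\sigma},\qquad \xi_J=\sR_{\sigma,J\downarrow}\,e_J,\qquad
\Phi_{IJ}=\big(\eta_I\,T_\sigma\,\xi_J\big)|0\rangle\in\mathcal H.
\end{gather*}
The order of parameters of equal color is irrelevant, since $\sR_{xy}$ fixes $e_k\otimes e_k$ and
$e^*_k\otimes e^*_k$. The vector $\Phi_{IJ}$ does not depend on $\sigma$ either. The Bethe vector is
\begin{gather}\label{trace}
\BB(\bt)=\Phi_{I_0J_0}\prod_{l\ge k+2}f(\bt^l,\bt^k),\qquad I_0(x)=k,\quad J_0(x)=k+1\quad\text{for }x\in\bt^k.
\end{gather}
This is the trace formula of \cite{TarV93,TarV13}, divided by $\prod_kf(\bt^{k+1},\bt^k)$. For $N=3$ and
$\lambda_2=1$ it is the vector $\BB_{a,b}(\bar u;\bar v)$ used in \cite{PRS}, see \cite[Section~5.2]{BelPRS12c}.

\begin{lem}\label{L-rem}
If $I(x)>J(x)$ for some $x$, then $\Phi_{IJ}=0$. If $I(x)=J(x)=k$, then
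\begin{gather}\label{rem}
\Phi_{IJ}=\lambda_k(x)\prod_{y:\,I(y)>k}\frac1{f(y,x)}\prod_{y:\,J(y)<k}\frac1{f(x,y)}\;\Phi_{I'J'},
\end{gather}
where $I'$ and $J'$ are the restrictions of $I$ and $J$ to $\bt\setminus x$.
\end{lem}

\begin{proof}
Choose $\sigma$ with $x$ in the last place. In $I{\uparrow}$ and $J{\downarrow}$, put $x$ last among the parameters
of its color. To pass from $J{\downarrow}$ to $\sigma$, first move $x$ to the end and then reorder the other
parameters. The first step applies $\sR_{xy}$ once for each $y$ with $J(y)<J(x)$. If we take the permutation term
in any of these factors, the space $V_x$ ends up with a color smaller than $J(x)$. The same argument applies to
$\eta_I$, with the factors $\sR_{yx}$, $I(y)>I(x)$. Writing the tensor factor $V_x$ last, we get
\begin{gather*}
\xi_J=\prod_{y:\,J(y)<J(x)}\frac1{f(x,y)}\;\xi_{J'}\otimes e_{J(x)}+\sum_{q<J(x)}(\cdots)\otimes e_q,\\
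\eta_I=\prod_{y:\,I(y)>I(x)}\frac1{f(y,x)}\;\eta_{I'}\otimes e^*_{I(x)}+\sum_{p>I(x)}(\cdots)\otimes e^*_p.
\end{gather*}
Thus in every term of $\Phi_{IJ}$ the operator next to $|0\rangle$ is $T_{pq}(x)$ with $p\ge I(x)$ and $q\le J(x)$.
If $I(x)\ge J(x)$, then by \eqref{vac} such a term vanishes unless $p=I(x)=J(x)=q$. Both claims follow.
\end{proof}

Apply the lemma to the trivial monodromy matrix $T=\mathbf 1$. It shows that $\eta_K\xi_L=0$ unless $K(x)\le L(x)$ for
all $x$. The $R$-matrices only permute colors, so $\eta_K\xi_L=0$ unless $K=L$. Moreover, \eqref{rem} gives
$\eta_K\xi_K=1/\nu_K$, where $\nu_K=\prod_{K(x)>K(y)}f(x,y)$. The number of colorings is the dimension of
$\bigotimes_xV_x$, hence $\sum_K\nu_K\,\xi_K\eta_K=\mathbf I$. Inserting this between the factors of
$T_\sigma=T^{(2)}_\sigma T^{(1)}_\sigma$, we obtain
\begin{gather*}
\Phi_{I_0J_0}=\sum_K\nu_K\,\Phi^{(2)}_{I_0K}\,\Phi^{(1)}_{KJ_0}.
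\end{gather*}
By Lemma~\ref{L-rem}, only colorings with $I_0\le K\le J_0$ contribute. They correspond to partitions
$\bt\Rightarrow\{\bt_\so,\bt_\st\}$, with $K=k$ on $\bt^k_\so$ and $K=k+1$ on $\bt^k_\st$.

Now use \eqref{rem} to remove the parameters $\bt_\so$ from $\Phi^{(2)}_{I_0K}$ and the parameters $\bt_\st$ from
$\Phi^{(1)}_{KJ_0}$. This produces the functions $\lambda^{(2)}_k(\bt^k_\so)\lambda^{(1)}_{k+1}(\bt^k_\st)$ of the
weight $W$. The remaining vectors, together with those factors of the product in \eqref{trace} whose arguments lie
both in $\bt_\so$ or both in $\bt_\st$, give $\BB^{(1)}(\bt_\so)\BB^{(2)}(\bt_\st)$. For such pairs of parameters the
factors from \eqref{rem} and from $\nu_K$ cancel. A mixed pair $x\in\bt^k_\so$, $y\in\bt^l_\st$ contributes as follows:
\begin{gather*}
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|ccccc}
 & l\le k-2 & l=k-1 & l=k & l=k+1 & l\ge k+2\\ \hline
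\nu_K & f(x,y) & 1 & f(y,x) & f(y,x) & f(y,x)\\
\text{removal of }x & 1/f(x,y) & 1 & 1 & 1/f(y,x) & 1/f(y,x)\\
\text{removal of }y & 1/f(x,y) & 1 & 1 & 1/f(y,x) & 1/f(y,x)\\
\text{product in \eqref{trace}} & f(x,y) & 1 & 1 & 1 & f(y,x)\\ \hline
\text{total} & 1 & 1 & f(y,x) & 1/f(y,x) & 1
\end{array}
\end{gather*}
The last row gives $\prod_kf(\bt^k_\st,\bt^k_\so)/f(\bt^{k+1}_\st,\bt^k_\so)$. So the coefficient of
$\BB^{(1)}(\bt_\so)\BB^{(2)}(\bt_\st)$ is $W$, which proves the coproduct formula.

\end{document}
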